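# Eulerian thermo-viscoelastodynamics at the critical hyperviscosity exponent, with positive temperature and entropy balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roubíček proved the existence of global weak solutions for finitely strained, heat-conducting Kelvin–Voigt solids with hyperstress $|\nabla^2v|^{p-2}\nabla^2v$ and $p>d$. We prove existence for large data at the critical exponent $p=d$, and in a data-dependent interval below it, when the constitutive bounds are polynomial in the strain. Energy estimates no longer control the Lipschitz norm of the velocity, but the density, the deformation gradient and their inverses remain bounded. For $p>d$ we remove the upper growth restrictions on the heat capacity. In both cases, if the initial temperature is not identically zero, the temperature is positive almost everywhere and the entropy balance holds as an equality.

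## 1. Problem and results

### 1.1 The system

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$ and outer normal $\mathbf n$. Put $I=[0,T]$, $Q=I\times\Omega$ and $\Sigma=I\times\Gamma$. We write $L^aX=L^a(I;X)$, $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$, $\dot z=\partial_tz+v\cdot\nabla z$, and $e(v)$ for the symmetric gradient. A vector field is *tangent* if its normal component vanishes on $\Gamma$.

For a function $V(F,\theta)$ put $\mathcal DV=V_FF^\top+V\,\mathbb I$. The free energy $\psi(F,\theta)$ determines the stress $S=\mathcal D\psi$, the entropy $\eta=-\psi_\theta$, the internal energy $E=\psi+\theta\eta$, and the heat capacity $c=\theta\eta_\theta$. Set
$$W=\psi(\cdot,0),\qquad U=E-W,\qquad S_0=\mathcal DW,\qquad S_1=S-S_0 .$$
Then $U_\theta=c$ and $\mathcal DU=S_1-\theta S_\theta$. With $u=U(F,\theta)$ and constants $\nu_1,\nu_2>0$, the system of [1] is
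$$
\begin{aligned}
&\dot\rho=-\rho\operatorname{div}v,\qquad \dot F=(\nabla v)F,\\
&\rho\dot v=\operatorname{div}\big(S+\nu_1e(v)-\operatorname{div}H\big)+\rho g,&&H=\nu_2|\nabla^2v|^{p-2}\nabla^2v,\\
&\partial_tu+\operatorname{div}\big(uv-\kappa(F,\theta)\nabla\theta\big)=\xi+S_1:\nabla v,\quad&&\xi=\nu_1|e(v)|^2+H\,\vdots\,\nabla^2v .
\end{aligned}\tag{1}
$$
The last equation is equivalent to the equation for $E$ in [1], because
$$\partial_tW(F)+\operatorname{div}(W(F)v)=\mathcal DW(F):\nabla v.\tag{2}$$

As in [1, Definition 3.1], a *weak solution* consists of $\rho,F\in L^\infty(Q)\cap W^{1,1}(Q)$, a tangent $v\in L^2H^1\cap L^pW^{2,p}$, and $0\le\theta\in L^1W^{1,1}$. The transport equations hold a.e., with initial values $\rho_0,F_0$. Writing
$$\langle\mathcal F,\varphi\rangle=\int_\Omega\rho g\cdot\varphi-(S+\nu_1e(v)):\nabla\varphi-H\,\vdots\,\nabla^2\varphi ,$$
we require
$$\int_Q\rho v\cdot\dot\varphi+\int_I\langle\mathcal F,\varphi\rangle+\int_\Omega\rho_0v_0\cdot\varphi(0)=0,\tag{3}$$
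$$\int_Q\big[u\dot\zeta-\kappa\nabla\theta\cdot\nabla\zeta+(\xi+S_1:\nabla v)\zeta\big]+\int_\Sigma h\zeta+\int_\Omega u_0\zeta(0)=0.\tag{4}$$
Test functions are smooth and vanish near $t=T$, and $\varphi$ is tangent.

### 1.2 Previous results

The best result I know for (1) is Roubíček's [1, Theorem 3.2], which improves [2]. It assumes $p>d$ and $|S|\le C(1+E)$. It also assumes that, locally uniformly in $F$, the energy $E$ grows like $\theta^{1+\alpha}$, with corresponding bounds on $E_F$, $E_\theta$ and $E_{F\theta}$. Here
$$\alpha<1\quad(d=2),\qquad \alpha<\tfrac12\quad(d=3).$$
The theorem gives a weak solution with energy balances, $\theta\ge0$, and $\nabla\theta\in L^\mu(Q)$ for $\mu<\frac{d+2+(2-d)\alpha}{d+1+\alpha}$. Positivity of $\theta$ and the entropy balance are left open [1, Remark 3.4]. The condition $p>d$ gives $\nabla v\in L^1L^\infty$, and it also underlies related Eulerian results such as [3].

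Positivity and entropy equalities are known for other models. Badal, Friedrich, Kružík and Machill [4] proved positivity for a quasistatic Lagrangian model with heat capacity bounded above and away from zero. For recent small-strain results see [5, 6]. Abbatiello, Bulíček and Kaplický [7] obtained the entropy equality for incompressible non-Newtonian fluids.

### 1.3 Main theorem

Let $K_M=\{F\in GL^+(d):|F|,|F^{-1}|\le M\}$. We assume:

**(A1)** $\psi\in C^1(GL^+(d)\times[0,\infty))$ is frame indifferent, so that $S$ is symmetric. The functions $\psi_{F\theta}$ and $\kappa$ are continuous on the same set, $\eta(F,0)=0$, and $c$ is continuous and positive for $\theta>0$.

**(A2)** $W$ is bounded below, and $|S_1|\le C(1+|W|+U)$.

**(A3)** There are $\alpha\ge0$ and constants $A=A(M)\ge1$ such that, on $K_M\times[0,\infty)$,
$$A^{-1}\le\kappa\le A,\qquad\theta^{1+\alpha}\le A(1+U),\qquad|S_1|+|\mathcal DU|\le A(1+U).$$

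**(A4)** $\rho_0,F_0\in W^{1,\infty}$, $\min\rho_0>0$, $\min\det F_0>0$, $v_0\in L^2$, $\theta_0\ge0$, $u_0=U(F_0,\theta_0)\in L^1$, $g\in L^1L^\infty$, and $0\le h\in L^1(\Sigma)$.

The hypotheses of [1] imply (A1)–(A4). For $p\le d$ we also need polynomial bounds. Put $q_\alpha=1+2(1+\alpha)/d$.

**(P)** $A(M)$ can be chosen polynomial in $M$ so that also $|S_0|\le A$ and $|S_1|+|\mathcal DU|\le A(1+\theta)^\gamma$ on $K_M\times[0,\infty)$, for some $0<\gamma<\max\{1+\alpha,q_\alpha\}$.

Under the hypotheses of [1], (P) holds with $\gamma=1+\alpha$ whenever the local constants in those hypotheses depend polynomially on $M$.

**Theorem.** *Assume (A1)–(A4). Then a weak solution exists for every $p>d$. If (P) also holds, there is $p_*<d$, depending on the data and $T$, such that a weak solution exists for every $p>p_*$. In particular, one exists for $p=d$, for all data and all $T$. These solutions have the following properties.*

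*(i) The functions $\rho,\rho^{-1},F,F^{-1}$ are bounded, $\rho,F\in C_w(I;W^{1,p})$, $v\in C(I;L^2)$, $u\in C(I;L^1)$, and*
$$\theta\in C(I;L^{1+\alpha})\cap L^\mu W^{1,\mu}\qquad\text{for }1\le\mu<\mu_\alpha:=\frac{d+2+2\alpha}{d+1+\alpha}.$$

*(ii) For every $t\in I$,*
$$\Big[\int_\Omega\tfrac12\rho|v|^2+W(F)\Big]_0^t+\int_0^t\!\!\int_\Omega\xi=\int_0^t\!\!\int_\Omega\rho g\cdot v-S_1:e(v),\tag{5}$$
$$\Big[\int_\Omega\tfrac12\rho|v|^2+W(F)+u\Big]_0^t=\int_0^t\!\!\int_\Omega\rho g\cdot v+\int_0^t\!\!\int_\Gamma h.\tag{6}$$

*(iii) If $\theta_0\not\equiv0$, then $\theta>0$ a.e., $\log\theta\in L^2H^1$, $\xi/\theta\in L^1(Q)$ and $h/\theta\in L^1(\Sigma)$. For every test function $\zeta$,*
$$\int_Q\Big[\eta\dot\zeta-\kappa\nabla\log\theta\cdot\nabla\zeta+\Big(\frac\xi\theta+\kappa|\nabla\log\theta|^2\Big)\zeta\Big]+\int_\Sigma\frac h\theta\zeta+\int_\Omega\eta(F_0,\theta_0)\zeta(0)=0 .\tag{7}$$

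*(iv) Suppose that $\operatorname{ess\,inf}\theta_0>0$, and that $c$ and $|S_\theta|/c$ are bounded on each $K_M\times(0,1]$. Then $\operatorname{ess\,inf}_Q\theta>0$.*

The main new point is the range $p_*<p\le d$, with the same notion of solution. It includes linear hyperviscosity in two dimensions. For $p>d$, the new points are the unrestricted thermal growth, the absence of any energy control on $S_0$, the larger exponent $\mu_\alpha$ when $\alpha>0$, the strong continuity of $\theta$, and (iii)–(iv).

**Example.** Let $W$ be the neo-Hookean energy of [1, Example 4.1], per actual volume. For $\alpha>0$ and $\mathfrak g\in\mathbb R$ take
$$\psi=W(F)-(\det F)^{\mathfrak g-1}\theta^{1+\alpha}.$$
Then $S_1=-(\mathfrak g/\alpha)U\,\mathbb I$ and $\mathcal DU=\mathfrak gU\,\mathbb I$. Conditions (A1)–(A3) and the constitutive condition in (iv) always hold, including for the Debye exponent $\alpha=3$. Condition (P) holds if $\mathfrak g=0$ (the example in [1]), or $d=2$, or $\alpha<2$.

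**Scope.** We do not prove uniqueness, or large-data existence for $p=2$, $d=3$. Also, [1] lists $\rho,F\in C_w(I;W^{1,r})$ for all finite $r$. The transport estimate with $\nabla^2v\in L^p$ gives $r\le p$, and we claim only that.

**Method.** The key step, in Section 5, applies Widman's hole-filling technique [8] on balls that move with the material. We subtract a density-weighted affine projection of $v$, a variant of the weighted means in [9]. The hole-filling constant is uniform at scales where $\log\rho$ has bounded oscillation. We show that these scales shrink slowly enough for a logarithmic argument in the spirit of Yudovich and Trudinger [10, 11].

The thermal part adapts the chain rule of Alt and Luckhaus [12], the estimates of Boccardo and Gallouët [13], and renormalized solutions [14]. The semi-Galerkin scheme and the use of total energy to bound the stress follow [1].

## 2. Three calculus lemmas

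Put $p_0=d-\frac14$. Call $(\rho,v,F)$ an *admissible motion* if:

- $v\in L^\infty L^2\cap L^2H^1\cap L^{p_0}W^{2,p_0}$ is tangent;
- $\rho,F\in L^\infty W^{1,p_0}$ solve the transport equations with initial values $\rho_0,F_0$;
- $\rho$ and $1/\rho$ are positive and bounded, and $F$ takes values in some $K_M$.

The Gagliardo–Nirenberg inequalities give $v\in L^{p_0(1+4/d)-2}C(\overline\Omega)\cap L^{2p_0}W^{1,3/2}$. Both time exponents exceed $3$. Thus
$$v\in L^3C(\overline\Omega)\cap L^3W^{1,3/2},\qquad\partial_t\rho,\ \partial_tF\in L^3L^1 .\tag{8}$$

**Lemma 1 (transport).** *Let $q>d$, and let $v\in L^1W^{2,q}$ be tangent, with flow $X_t$. Then*
$$\|\nabla(X_t\circ X_s^{-1})\|_{\rm op}\le\exp\sup_X\Big|\int_s^t|e(v)(\tau,X(\tau))|\,d\tau\Big|,$$
*where $X$ ranges over the trajectories in $\overline\Omega$. If the supremum for $(s,t)=(0,T)$ is at most $B$, then $\rho^{\pm1},F^{\pm1}$ are bounded by $Ce^{CB}$, and*
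$$\|(\rho,F)\|_{L^\infty W^{1,r}}\le C(B)(1+\|\nabla^2v\|_{L^1L^r}),\qquad 1\le r\le q .$$

*Proof.* The flow consists of $C^1$ diffeomorphisms of $\overline\Omega$. The matrix $Y=\nabla X_t$ solves $\partial_tY=(\nabla v\circ X_t)Y$, and
$$F\circ X_t=YF_0,\qquad\rho\circ X_t=\rho_0/\det Y.$$
The pointwise bounds follow from $\partial_t|Ya|^2=2Ya\cdot e(v)Ya$. For smooth $v$,
$$\partial_iY(t)=Y(t)\int_0^tY^{-1}\big[(\nabla^2v\circ X_\tau)\partial_iX_\tau\big]Y\,d\tau .$$
A change of variables gives the Sobolev bound. The general case follows by approximation. ∎

**Lemma 2 (kinetic energy).** *Let an admissible motion with $v\in L^qW^{2,q}$, $q\ge p_0$, satisfy (3) for some $\mathcal F\in L^1L^2+L^2(H^1)^*+L^{q'}(W^{2,q})^*$. Then $v\in C(I;L^2)$ and $v(0)=v_0$. For $\zeta\in W^{1,3}(I;C^2(\overline\Omega))$,*
$$\frac d{dt}\int_\Omega\tfrac12\rho\zeta|v|^2=\langle\mathcal F,\zeta v\rangle+\int_\Omega\tfrac12\rho\dot\zeta|v|^2 .\tag{9}$$

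*Proof.* Put $\tilde\rho=\rho\zeta$. On tangent fields, $\partial_t(\tilde\rho v)=\mathcal G$, where
$$\langle\mathcal G,\varphi\rangle=\langle\mathcal F,\zeta\varphi\rangle+\int_\Omega\rho v\cdot\big(\dot\zeta\varphi+\zeta(v\cdot\nabla)\varphi\big).$$
By (8), $\mathcal G$ lies in the same space as $\mathcal F$. Marking values at time $t+\tau$ by $+$, we have
$$(\tilde\rho^+v^+-\tilde\rho v)\cdot(v^++v)=\tilde\rho^+|v^+|^2-\tilde\rho|v|^2+(\tilde\rho^+-\tilde\rho)\,v\cdot v^+ .$$
Integrate over $\Omega$, divide by $\tau$, and let $\tau\to0$ using (8). In distributions,
$$2\langle\mathcal G,v\rangle=\frac d{dt}\int\tilde\rho|v|^2+\int\partial_t\tilde\rho\,|v|^2 .$$
Substituting $\partial_t\rho=-\operatorname{div}(\rho v)$ and integrating by parts gives (9).

Now take $\zeta=1$. By (3), $\rho v$, and hence $v$, is weakly continuous in $L^2$, and $v(0)=v_0$. Let $\mathcal K$ be the continuous representative of $\int\rho|v|^2$. Fix $t_0\in I$. For a.e. $s$,
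$$\int_\Omega\big((\rho v)(s)-(\rho v)(t_0)\big)\cdot v(s)=\int_{t_0}^s\langle\mathcal G(t),v(s)\rangle\,dt .$$
Average over $s\in I\cap(t_0-\tau,t_0+\tau)$ and let $\tau\to0$. The right side tends to zero by Hölder's inequality. Hence $\mathcal K(t_0)=\int\rho|v|^2(t_0)$, which gives strong continuity. ∎

Let $\mathcal B$ be the set of $\beta\in C^1(\mathbb R)$ with $\beta'$ compactly supported. If $V(F,0)=0$ and $V$ is nondecreasing in its second variable, define
$$V^\beta(F,s)=\int_0^s\beta'(r)V(F,r)\,dr,\qquad V_\beta=\beta V-V^\beta=\int_0^s\beta(r)\,V(F,dr).$$

**Lemma 3 (chain rule with an error).** *Fix an admissible motion. Let $V$ be as above, with $V,V_F$ continuous. Assume, locally uniformly in $F$, that either $V$ is bounded, or $|V|\le C(1+|s|)$ and $v$ is bounded. Let $w\in L^2H^1$, $w_0\in L^2$, $j\in L^2(Q)$, $f\in L^1(Q)$ and $h\in L^1(\Sigma)$. Suppose that*
$$\Big|\int_Q\big[V(F,w)\dot z-j\cdot\nabla z+fz\big]+\int_\Sigma hz+\int_\Omega V(F_0,w_0)z(0)\Big|\le\epsilon\|z\|_{L^\infty(Q)}\tag{10}$$
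*for all bounded $z\in H^1(Q)$ vanishing near $T$. Then, for $\beta\in\mathcal B$ and every test function $\zeta$,*
$$\Big|\int_Q\big[V_\beta\dot\zeta-j\cdot\nabla(\beta(w)\zeta)+(\beta(w)f-\mathcal DV^\beta:\nabla v)\zeta\big]+\int_\Sigma h\beta(w)\zeta+\int_\Omega V_\beta(F_0,w_0)\zeta(0)\Big|\le C(\beta,\zeta)\,\epsilon .$$

*Proof.* By taking differences we may assume $\beta'\ge0$ and $\zeta\ge0$. An $L^2$-small change of $w_0$ changes both inequalities arbitrarily little, so assume $w_0\in H^1$. Cut off $V$ in $F$ outside a neighbourhood of $K_M$. Extend $F,w$ by $F_0,w_0$ for $t<0$, and extend $\zeta$ to a nonnegative Lipschitz function with compact support in time.

For small $\tau$ of either sign, use $z_\tau(t)=\tau^{-1}\int_t^{t+\tau}\beta(w)\zeta$ in (10). Write $V(t)=V(F(t),w(t))$. The time derivative and the initial term together give
$$\mathcal T_\tau=-\int_{\mathbb R\times\Omega}\zeta\,\beta(w(t))\,\frac{V(t)-V(t-\tau)}\tau .$$
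Monotonicity gives $V_\beta(F,s)\ge\beta(s')V(F,s)-V^\beta(F,s')$, with equality for $s'=s$. Therefore
$$\beta(w(t))\,[V(t)-V(t-\tau)]\ge V_\beta(t)-V_\beta(t-\tau)+V^\beta(F(t),w(t))-V^\beta(F(t-\tau),w(t)).$$
Since $V^\beta_F$ is bounded and $\partial_tF\in L^1(Q)$, it follows that
$$\limsup_{\tau\downarrow0}\mathcal T_\tau\le\int_Q\big[V_\beta\partial_t\zeta-\zeta V_F^\beta:\partial_tF\big]+\int_\Omega V_\beta(F_0,w_0)\zeta(0)\le\liminf_{\tau\uparrow0}\mathcal T_\tau .$$
The other terms of (10) converge, because $z_\tau\to\beta(w)\zeta$ in $L^2H^1$ and $z_\tau$ is uniformly bounded. The spatial chain rule and $v\cdot\mathbf n=0$ give
$$\int_\Omega Vv\cdot\nabla(\beta(w)\zeta)=\int_\Omega V_\beta v\cdot\nabla\zeta-\zeta\big(V^\beta\operatorname{div}v+V^\beta_F:(v\cdot\nabla)F\big).$$
Use $\dot F=(\nabla v)F$. The two signs of $\tau$ yield the two required inequalities. ∎

## 3. The heat equation

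Put $\omega(F,s)=\max_{0\le r\le s}(|S_1|+|\mathcal DU|)(F,r)$. This section uses only the following properties, which our approximations will share. The functions $U,U_F$ are continuous, $U(F,0)=0$, $U$ is strictly increasing in $s$, and $\omega$ is nondecreasing in $s$. On $K_M$,
$$A^{-1}\le\kappa\le A,\qquad s^{1+\alpha}\le A(1+U),\qquad|S_1|+|\mathcal DU|\le\omega\le A(1+U).\tag{11}$$

Fix an admissible motion and $f\in L^1(Q)$. Let $0\le\theta\in L^1W^{1,1}$ satisfy $u\in L^\infty L^1$, $\omega|\nabla v|\in L^1(Q)$, and $\theta\wedge L\in L^2H^1$ for every $L$. We call $\theta$ a *renormalized solution* if, for all $\beta\in\mathcal B$ and all test functions $\zeta$,
$$\int_Q\big[U_\beta\dot\zeta-\kappa\nabla\theta\cdot\nabla(\beta(\theta)\zeta)+(\beta(\theta)f-\mathcal DU^\beta:\nabla v)\zeta\big]+\int_\Sigma h\beta(\theta)\zeta+\int_\Omega U_\beta(F_0,\theta_0)\zeta(0)=0 .\tag{12}$$
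For $\beta=1$ and $f=\xi+S_1:\nabla v$, this is (4). Taking $\zeta$ independent of $x$ gives, for a.e. $t$,
$$\Big[\int_\Omega U_\beta\Big]_0^t+\int_0^t\!\!\int_\Omega\beta'\kappa|\nabla\theta|^2=\int_0^t\!\!\int_\Omega(\beta f-\mathcal DU^\beta:\nabla v)+\int_0^t\!\!\int_\Gamma h\beta .\tag{13}$$

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi<1$ on $(1,2)$, and $\chi=1$ on $[2,\infty)$. Put $\chi_L=\chi(\cdot/L)$ and $\bar\chi_L=1-\chi_L$.

**Lemma 4 (estimates).** *Let $\mathcal N=1+\|u_0\|_1+\int_\Sigma h+\int_Q(|f|+\omega|\nabla v|)$. For $L\ge1$ and $0<q<q_\alpha$, a renormalized solution satisfies*
$$\int_{\{\theta<L\}}|\nabla\theta|^2\le2A\mathcal NL,\qquad\int_Q\theta^q\le CA^2\mathcal N .\tag{14}$$
*Here $C$ depends only on $\Omega,\alpha,q$ and upper bounds for $T$ and $\|u\|_{L^\infty L^1}$. Moreover, $\theta$ is bounded in $L^\mu W^{1,\mu}$ for $\mu<\mu_\alpha$ in terms of these quantities, $\mu$, $A$ and $\mathcal N$.*

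*Proof.* In (13) choose $\beta$ nondecreasing, with $0\le\beta\le1$ on $[0,\infty)$ and $\beta'=1/(2L)$ on $[0,L]$. Then $|\mathcal DU^\beta|\le\omega$, and the first bound follows.

Apply the Gagliardo–Nirenberg inequality
$$\int_\Omega|w|^{1+q_\alpha}\le C\|w\|_{H^1}^2\|w\|_{1+\alpha}^{2(1+\alpha)/d}$$
to $w=\theta\wedge L$. Since $\|w\|_2^2\le L\|\theta\|_1$ and $\int_\Omega\theta^{1+\alpha}\le CA$, we get $|\{\theta>L\}|\le CA^2\mathcal NL^{-q_\alpha}$. This proves the second bound.

Finally, $|\{|\nabla\theta|>\lambda\}|\le CA^2\mathcal N(L\lambda^{-2}+L^{-q_\alpha})$. Take $L=\lambda^{2/(1+q_\alpha)}$ and note that $2q_\alpha/(1+q_\alpha)=\mu_\alpha$. ∎

**Lemma 5 (stability).** *Let $(\rho_n,v_n,F_n)$ be admissible motions with uniform bounds. Suppose that $F_n\to F$ in $C(I;L^1)$ and $v_n\to v$ in $L^2H^1\cap L^1C(\overline\Omega)$, with an admissible limit. Let $U_n,S_{1,n},\omega_n$ have the properties above, with $\alpha=0$ and a common $A$. Suppose that $(U_n,\mathcal DU_n,S_{1,n})\to(U,\mathcal DU,S_1)$ locally uniformly.*

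*Let $\theta_n$ be renormalized solutions with $f_n=\xi_n+S_{1,n}(F_n,\theta_n):\nabla v_n$ and with $u_n$ bounded in $L^\infty L^1$. Assume that $(\xi_n,h_n,u_{0,n})\to(\xi,h,u_0)$ in $L^1$ and $\theta_{0,n}\to\theta_0$ a.e. Assume also one of the following:*

*(a) $\nabla v_n$ is bounded in $L^2L^\infty$;*

*(b) $\omega_n(F_n,\theta_n)|\nabla v_n|$ is equi-integrable.*

*Then, along a subsequence, $\theta_n\to\theta$ a.e., and $u_n\to U(F,\theta)$ and $S_{1,n}(F_n,\theta_n)\to S_1(F,\theta)$ in $L^1(Q)$. The limit is a renormalized solution with $f=\xi+S_1:\nabla v$.*

*Proof. Step 1: tails.* By Lemma 4 and the trace theorem, $\{\theta_n>L\}$ has measure $O(1/L)$ in $\Sigma$. The same holds in almost every time slice of $Q$. Put
$$y_L(t)=\sup_n\int_{\{\theta_n(t)>L\}}u_n(t).$$
Identity (13) with $\beta=\chi_L$ gives, uniformly in $n$ and a.e. $t$,
$$\int_\Omega(U_n)_{\chi_L}(t)+\int_0^t\!\!\int_\Omega\chi_L'\kappa|\nabla\theta_n|^2\le o_{L\to\infty}(1)+C\Big(\int_0^ty_L^2\Big)^{1/2}.\tag{15}$$
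The last term is needed only in case (a), where we use $\omega_n\le A(1+u_n)$.

Since $u_n\le(U_n)_{\chi_L}+C_L$, the number $y_{L'}(t)$ is at most the right side of (15) plus $CC_L/L'$. Let $L'\to\infty$ and then $L\to\infty$. The bounded function $y=\lim y_L$ satisfies $y(t)^2\le C\int_0^ty^2$, so $y=0$. Thus $y_L\to0$ in $L^2(I)$. Consequently $u_n$ and $\omega_n|\nabla v_n|$ are equi-integrable, and
$$\epsilon_L:=\sup_n\int_Q\chi_L'(\theta_n)\kappa|\nabla\theta_n|^2\to0 .$$

*Step 2: pointwise convergence.* Fix $L$. Put $w_n=\theta_n\wedge2L$, $V_n=(U_n)_{\bar\chi_L}$ and $V=U_{\bar\chi_L}$. Along a subsequence, $w_n\rightharpoonup w$ in $L^2H^1$.

The functions $V_n(F_n,w_n)=V_n(F_n,\theta_n)$ are uniformly bounded. By (12), their time derivatives are bounded in $L^1(H^3)^*$. The Aubin–Lions–Simon lemma makes them precompact in $L^2(H^1)^*$. Also $V_n(F_n,w_n)-V(F,w_n)\to0$ in $L^2(Q)$. Hence
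$$\int_Q\big(V(F,w_n)-V(F,w)\big)(w_n-w)\to0 .$$
Since $V(F,\cdot)$ is strictly increasing on $[0,2L]$, we get $w_n\to w$ in measure. Therefore $w_n\to w$ in $L^2(Q)$ and, by trace interpolation, in $L^2(\Sigma)$.

A diagonal argument gives $\theta_n\to\theta$ a.e. By Vitali's theorem, $u_n$, $S_{1,n}$ and $f_n$ converge in $L^1(Q)$. Also $u_nv_n\to uv$ in $L^1(Q)$, and $\nabla\theta_n\rightharpoonup\nabla\theta$ in some $L^\mu(Q)$ with $\mu>1$. This proves (12) for $\beta=1$.

*Step 3: renormalization.* For $\beta=\bar\chi_L$, identity (12) for $\theta_n$ extends by density to bounded $z\in H^1(Q)$. Its quadratic gradient term is at most $\epsilon_L\|z\|_{L^\infty}$, and every other term converges. Thus (10) holds for $V$ and $w=\theta\wedge2L$ with error $\epsilon_L$. The flux is $\bar\chi_L\kappa\nabla\theta$, the source is $\bar\chi_Lf-\mathcal DU^{\bar\chi_L}:\nabla v$, and the boundary datum is $\bar\chi_Lh$.

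Apply Lemma 3 with a compactly supported $\beta$ vanishing on $[L,\infty)$. The expression in its conclusion is exactly the left side of (12). Letting $L\to\infty$ proves (12) for this $\beta$. On $[0,\infty)$, every element of $\mathcal B$ is such a function plus a constant. ∎

**Lemma 6 (continuity).** *A renormalized solution satisfies $u\in C([0,T);L^1)$ and $\theta\in C([0,T);L^{1+\alpha})$.*

*Proof.* By (12), $U_{\bar\chi_L}(F,\theta)$ has a bounded, weakly continuous representative $u_L(t)$. By (13) with $\beta=\chi_L$, we have $u_L\to u$ in $L^\infty L^1$. So $u$ has a weakly continuous representative in $L^1$, whose values are equi-integrable. Define $\theta(t)$ for every $t$ by $u(t)=U(F(t),\theta(t))$.

Fix $t_0<T$. Identity (12) for $\bar\chi_L$ holds on $(t_0,T)$ with initial value $u_L(t_0)$. This differs from $U_{\bar\chi_L}(F(t_0),\theta(t_0))$ by $o(1)$ in $L^1$ as $L\to\infty$. As in Step 3 above, Lemma 3 gives (12) on $(t_0,T)$ with initial temperature $\theta(t_0)$. Hence (13) holds for every $t<T$, and $t\mapsto\int U_\beta(F(t),\theta(t))$ is continuous.

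For $\beta'\ge0$, consider the nonnegative function
$$U_\beta(F(s),\theta(s))-\beta(\theta(t))u(s)+U^\beta(F(s),\theta(t))=\int_{\theta(t)}^{\theta(s)}\beta'(r)\big[u(s)-U(F(s),r)\big]dr .$$
Its integral over $\Omega$ tends to zero as $s\to t$. Choose $\beta'>0$ on arbitrarily long intervals $[0,L]$. Strict monotonicity of $U$ gives $\theta(s)\to\theta(t)$ in measure. Vitali's theorem and (11) finish the proof. ∎

## 4. Existence above the critical exponent

We consider the more general hyperstress
$$H_\varepsilon(G)=\nu_2|G|^{p-2}G+\varepsilon|G|^2G,\qquad p\ge p_0,\quad0\le\varepsilon\le1,$$
and define $\xi$ with $H_\varepsilon$ in place of $H$. We use $\varepsilon>0$ only when $p\le d$. In this section $q=p$ if $\varepsilon=0$, and $q=4$ otherwise. Let $\mathcal V_n$ be increasing finite-dimensional spaces of smooth tangent fields whose union is dense in the tangent fields of $W^{2,q}$.

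**Lemma 7 (mechanical compactness).** *Let $\varepsilon_n=\varepsilon$, or let $\varepsilon_n\downarrow\varepsilon=0$. Let $(\rho_n,v_n,F_n)$ be admissible motions with uniform bounds and $\int_Q\xi_n\le C$. Suppose that they satisfy (3) on $\mathcal V_n$, with hyperstress $H_{\varepsilon_n}$ and stress $S_n$. Suppose also that they satisfy (9) with $\zeta=1$, and that $v_n\in C(I;L^2)$ and $v_n(0)\to v_0$ in $L^2$. Finally, let $S_n$ be bounded in $L^3L^b$, where $b\ge1$ and $W^{1,q}$ embeds compactly in $L^{b'}$.*

*Then, along a subsequence, $(\rho_n,F_n)\to(\rho,F)$ in $C(I;L^1)$, $v_n\to v$ in $L^2H^1\cap L^qW^{2,q}$, and $\xi_n\to\xi$ in $L^1(Q)$. The limit is admissible. If $S_n\to S$ in $L^1(Q)$, it satisfies (3).*

*Proof.* The convergence of $\rho_n,F_n$ follows from (8) and the Arzelà–Ascoli theorem. Extract a weak limit $v$ of $v_n$.

By (3), $\int\rho_nv_n\cdot\varphi$ is equicontinuous in time for each $\varphi\in\bigcup_j\mathcal V_j$. Hence $\rho_nv_n\to\rho v$ in $C_w(I;L^2)$, and therefore strongly in $L^2(H^1)^*$. It follows that $\int_Q\rho_n|v_n|^2\to\int_Q\rho|v|^2$. Thus $v_n\to v$ in $L^aL^2$ for every finite $a$. Ehrling's lemma gives $\nabla v_n\to\nabla v$ in $L^qL^{b'}$. Since $q\ge3/2$,
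$$\int_QS_n:\nabla(v_n-v)\to0 .\tag{16}$$

Extract weak limits $\bar H$ of $H_\varepsilon(\nabla^2v_n)$ in $L^{q'}(Q)$ and $\bar S$ of the functionals $\varphi\mapsto\int_QS_n:\nabla\varphi$ on $L^qW^{2,q}$. The term $(\varepsilon_n-\varepsilon)|\nabla^2v_n|^3$ tends to zero in $L^{4/3}(Q)$. So the limit is admissible and satisfies (3) with $\bar S,\bar H$.

Apply Lemma 2 to the limit, and compare with (9) for $v_n$ on $[0,T]$. By (16) and lower semicontinuity of the kinetic energy at $T$,
$$\limsup_n\int_Q\xi_n\le\int_Q\nu_1|e(v)|^2+\bar H\,\vdots\,\nabla^2v .$$
Consequently
$$\int_Q\nu_1|e(v_n-v)|^2+\big(H_\varepsilon(\nabla^2v_n)-H_\varepsilon(\nabla^2v)\big)\,\vdots\,\nabla^2(v_n-v)+(\varepsilon_n-\varepsilon)|\nabla^2v_n|^4\to0 .$$
Korn's inequality and the standard monotonicity inequalities for powers give the remaining assertions. ∎

**Proposition 8.** *Assume (A1)–(A4) and $q>d$. There is a weak solution with hyperstress $H_\varepsilon$ and $v\in L^qW^{2,q}$. Its motion is admissible and is generated by the flow of $v$, and its temperature is renormalized. It satisfies (5) and (6) for a.e. $t$, and*
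$$\operatorname*{ess\,sup}_t\int_\Omega\big(\rho|v|^2+|W(F)|+u+|S_1|\big)\le C,\tag{17}$$
*with $C$ independent of $p$ and $\varepsilon$.*

*Proof. Step 1: approximation.* For $s\in\mathbb R$ put $s_n=s^+\wedge n$, and define
$$U_n(F,s)=U(F,s_n)+\frac{(s-n)^++s/n}{\det F},\qquad S_{1,n}(F,s)=\frac{S_1(F,s_n)}{1+|S_1(F,s_n)|/n}.$$
Since $\mathcal D(1/\det F)=0$, we have $\mathcal DU_n(F,s)=\mathcal DU(F,s_n)$. For $s\ge0$, (11) therefore holds uniformly in $n$, with $\alpha=0$ and $\omega_n(F,s)=\omega(F,s_n)$. The bound in (A2) also holds uniformly. Use the conductivity $\kappa(F,s^+)$ and the data $h\wedge n$ and $\theta_0\wedge n$.

Let $\mathcal Z_l$ be the span of the first $l$ Neumann eigenfunctions, with $L^2$ projection $\Pi_l$. We solve (3) on $\mathcal V_n$ and (4) on $\mathcal Z_l$, using $U_n$ and $S_0+S_{1,n}$. The unknowns are $v(t)\in\mathcal V_n$ and $\theta(t)\in\mathcal Z_l$. The fields $\rho,F$ are generated by the flow.

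For given $\rho,F$, the maps sending $v$ and $\theta$ to the Galerkin moments of $\rho v$ and $U_n(F,\theta)$ are continuous and strongly monotone. Their inverses are locally Lipschitz, also with respect to $\rho,F$ in the uniform norm. Integrating the equations in time and applying these inverses defines a continuous compact map on continuous paths. For short times it preserves a ball. Schauder's theorem gives a local solution, which is absolutely continuous.

Testing with $v$ and using (2) gives (5) with $S_{1,n}$. Since $|S_{1,n}|\le n$, mass conservation and Gronwall's lemma bound the kinetic energy and $\int\xi$. As $\mathcal V_n$ is finite dimensional, Lemma 1 bounds $\rho^{\pm1}$ and $F^{\pm1}$. Then $v$ is bounded in $L^\infty(I;\mathcal V_n)$, and $F$ in $W^{1,\infty}(Q)$.

Put $\hat U=\int_0^\theta U_n(F,s)\,ds$. Testing the heat equation with $\theta$ gives
$$\frac d{dt}\int_\Omega(\theta U_n-\hat U)=\int_\Omega\theta\,\partial_t\Pi_lU_n-\hat U_F:\partial_tF\le-C_n^{-1}\|\nabla\theta\|_2^2+C_n(1+\|\theta\|_2^2).$$
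Here $\theta U_n-\hat U\ge\theta^2/(2n\det F)$, and strong monotonicity bounds $\|\theta(0)\|_2$. So the solution is global, and $\theta$ is bounded in $L^\infty L^2\cap L^2H^1$ independently of $l$.

*Step 2: $l\to\infty$.* The velocities are equicontinuous. Along a subsequence, $v_l,\rho_l,F_l$ converge uniformly and $\theta_l\rightharpoonup\theta$ in $L^2H^1$. The functions $\Pi_lU_n(F_l,\theta_l)$ are bounded in $L^\infty L^2\cap H^1(I;(H^1)^*)$, hence precompact in $L^2(H^1)^*$. Therefore
$$\int_Q\big(U_n(F_l,\theta_l)-U_n(F_l,\theta)\big)(\theta_l-\theta)\to0 .$$
Thus $\theta_l\to\theta$ in $L^2(Q)$, and both equations pass to the limit. Lemma 3 with $\epsilon=0$ gives (12).

In (13), take $\beta$ nondecreasing, negative on $(-\infty,0)$, and zero on $[0,\infty)$. Then $\mathcal DU_n^\beta=0$, $\beta f\le0$ and $\beta h\le0$. Since $(U_n)_\beta>0$ at negative temperatures and vanishes otherwise, $\theta\ge0$.

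*Step 3: $n\to\infty$.* Adding (5) and (13) with $\beta=1$ gives (6). Mass conservation, Gronwall's lemma and (A2) give (17), uniformly in $n$. For $D=\int_Q\xi_n$, (5) and the embedding $W^{1,q}\subset L^\infty$ yield
$$D\le C+C\|e(v_n)\|_{L^1L^\infty}\le C+C_{p,\varepsilon}(D^{1/2}+D^{1/q}).$$
So $D$ is bounded. By Lemma 1 and Korn's inequality, the motions are admissible with uniform bounds.

Apply Lemma 7 with $b=1$, and then Lemma 5(a). The flows converge because $v_n\to v$ in $L^1C^1(\overline\Omega)$. The balances for the limit follow from Lemma 2, (2) and (13). They imply (17). ∎

## 5. Uniform strain bounds for $p\le d$

Assume (P), $p_0\le p\le d$ and $0<\varepsilon\le1$. Take a solution from Proposition 8.

**Proposition 9.** *There are $p_*<d$ and $n_*\in\mathbb N$, independent of $\varepsilon$, such that for $p_*<p\le d$,*
$$\sup_X\int_0^T|e(v)(t,X(t))|\,dt\le n_* .$$

To prove this, divide time into steps of unit strain. Put $t_0=0$ and
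$$t_{k+1}=\max\Big\{t\in[t_k,T]:\ \sup_X\int_{t_k}^t|e(v)(s,X(s))|\,ds\le1\Big\}.$$
Since $\varepsilon>0$, we have $e(v)\in L^1L^\infty$. So the supremum is continuous in $t$, and it equals $1$ at $t_{k+1}$ if $t_{k+1}<T$. We must bound the number of steps.

Write $J_k=[t_k,t_{k+1}]$ and $D_k=\int_{J_k}\int_\Omega\xi$. Lemma 1 gives the following facts.

- On $[0,t_{k+1}]$, $F$ lies in $K_{M_k}$ with $M_k=Ce^k$.
- For $s,t\in J_k$, the map $X_t\circ X_s^{-1}$ is $\Lambda$-Lipschitz on $\overline\Omega$, with $\Lambda=\Lambda(\Omega)\ge1$.
- Along a trajectory, $\log\rho$ changes by at most $\sqrt d$ during $J_k$.

Call $p$ *$k$-close* if $0\le d-p\le c_*/(k+1)$. We will decrease $c_*\in(0,\frac14]$ finitely many times. **No other constant below depends on $c_*$, $p$, $\varepsilon$ or $k$.** The letters $C$ and $N$ denote constants that may change from line to line.

We use the Sobolev inequality
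$$\|z\|_m\le C\|z\|_1+Cm^{1/d'}\|\nabla z\|_p\qquad\text{if }m\ge4,\quad0\le\frac1p-\frac1d\le\frac1{2m}.\tag{18}$$
Indeed, $|z-z_\Omega|$ is bounded by a constant times the Riesz potential of order one of $|\nabla z|$. By [15, Lemma 7.12], the $L^p\to L^m$ norm of that potential is at most $C(1/d-\iota)^{\iota-1}$, where $\iota=1/p-1/m$. Here $1/(2m)\le1/d-\iota\le1/m$, which gives (18).

### 5.1 The dissipation grows linearly with the number of steps

Fix $a\in(1,2]$ with $a\gamma<\max\{1+\alpha,q_\alpha\}$, and put $b=3/(4-a)\in(1,\frac32]$. Decrease $c_*$ so that $W^{1,p}\subset L^{2b'}$ with a uniform constant.

**Lemma 10.** *If $p$ is $k$-close, then*
$$D_0+\dots+D_k\le C(k+1).\tag{19}$$
*Moreover, on $[0,t_{k+1}]$,*
$$\|\rho^{\pm1}\|_{L^\infty}+\|v\|_{L^pW^{2,p}}+\varepsilon^{1/4}\|v\|_{L^4W^{2,4}}+\|v\|_{L^3L^\infty}+\big\|\omega+|S|+|e(v)|\big\|_{L^3L^b}\le CM_k^N.\tag{20}$$

*Proof.* Work on $[0,t_{k+1}]$. Put $Z=1+D_0+\dots+D_k$ and $M=M_k$. Lemma 1 and (17) bound $\rho^{\pm1}$ and $\|v\|_{L^\infty L^2}$ by $CM^N$. Hence all the norms of $v$ and $e(v)$ in (20) are at most $C(MZ)^N$; see (8).

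By (P), (11) and (17), $\|\omega\|_{L^\infty L^1}\le CM^N$. We also have $\iint\omega^a\le CM^N\mathcal N$. This follows from (11) if $a\gamma<1+\alpha$, and from (14) if $a\gamma<q_\alpha$. Interpolation gives $\|\omega\|_b^3\le\|\omega\|_1^{3-a}\|\omega\|_a^a$, so
$$\|\omega\|_{L^3L^b}\le CM^N\mathcal N^{1/3}.$$
On the other hand, $\mathcal N$ is finite, and
$$\mathcal N\le CZ+2\|\omega\|_{L^3L^b}\|\nabla v\|_{L^{3/2}L^{b'}}\le CZ+C(MZ)^N\mathcal N^{1/3}.$$
Therefore $\|\omega\|_{L^3L^b}\le C(MZ)^N$. Since $|S|\le CM^N+\omega$, it remains to prove $Z\le C(k+1)$.

Let $m=m_0(k+1)$, where $m_0\ge2b'$ is a large constant. Decrease $c_*$ so that (18) applies. Interpolating between the bound just proved and $\|S_1\|_{L^\infty L^1}\le C$ gives
$$\|S_1\|_{L^3L^{m'}}\le C(MZ)^{N/m}\le CZ^{N/m},$$
with $N$ independent of $m_0$. Now (5) and (18) yield
$$Z\le CZ^{N/m}\big(Z^{1/2}+m^{1/d'}Z^{1/d+1/(2m)}\big).$$
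Fix $m_0\ge4(N+1)$. Then either $Z\le C$, or
$$Z^{1/d'-(N+1)/m}\le Cm^{1/d'}.$$
In the second case $Z\le Cm^4$, so $Z^{(N+1)/m}\le C$. Inserting this in the last display gives $Z\le Cm$. ∎

### 5.2 Hole filling along a trajectory

Fix $k$ and a trajectory $X$. Define
$$\Omega_r(t)=\Omega\cap B_r(X(t)),\qquad\Xi=\nu_2|\nabla^2v|^p+\varepsilon|\nabla^2v|^4,$$
$$\vartheta(t)=(t-t_k)^{1/4},\qquad\Phi_X(r)=\int_{J_k}\vartheta(t)\int_{\Omega_r(t)}\Xi\,dx\,dt .$$
Choose $r_\Omega\le1$ small. For $r\le r_\Omega$, the sets $\Omega_r(t)$ are star-shaped with respect to balls of radius comparable to $r$. The scaled Poincaré inequalities on them therefore have uniform constants.

**Lemma 11.** *There are $\lambda\in(0,1)$ and $\sigma>0$ with the following property. Let $p$ be $k$-close and $2r\le r_\Omega$. Suppose that either $X(t)\in\Gamma$ throughout $J_k$, or $B_{2r}(X(t))\subset\Omega$ throughout $J_k$. Suppose also that*
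$$\operatorname*{osc}_{\Omega_{2r}(t)}\log\rho(t)\le5\qquad(t\in J_k).\tag{21}$$
*Then*
$$\Phi_X(r)\le\lambda\,\Phi_X(2r)+CM_k^Nr^\sigma .\tag{22}$$

*Proof. Step 1: comparison fields.* In the interior case, let $\varphi_i$ list the fields $\mathbf e_j$ and $\mathbf e_j(x-X)_l/r$, for $1\le j,l\le d$.

In the boundary case, put $\varpi=\operatorname{dist}(\cdot,\Gamma)$, extend the normal by $\mathbf n=-\nabla\varpi$, and put $P=\mathbb I-\mathbf n\otimes\mathbf n$. Parallel transport along $X$ gives an orthonormal tangent frame $\mathbf t_1(t),\dots,\mathbf t_{d-1}(t)$ with $|\mathbf t_j'|\le C\|v\|_\infty$. Let $\varphi_i$ list the tangent fields
$$P\mathbf t_j,\qquad P\mathbf t_j\,\frac{(x-X)_l}r,\qquad\frac\varpi r\,\mathbf n\qquad(j<d,\ l\le d).$$
In both cases, on $\Omega_{2r}$,
$$|\varphi_i|\le C,\qquad|\nabla\varphi_i|+|\nabla^2\varphi_i|\le C/r,\qquad|\dot\varphi_i|\le C\|v\|_\infty/r .\tag{23}$$

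Let $\zeta=\zeta_0((x-X(t))/r)$, where $\zeta_0\in C_c^\infty(B_2)$, $0\le\zeta_0\le1$, and $\zeta_0=1$ on $B_1$. Let $\ell=\sum y_i(t)\varphi_i$ be the orthogonal projection of $v(t)$ onto the span of the $\varphi_i$ in $L^2(\rho\zeta\,dx)$. Put $w=v-\ell$.

After rescaling and rotating, the $\varphi_i$ approach linearly independent affine fields on a ball or half-ball as $r\to0$, uniformly in the centre. So $r^{-d}\int\zeta\varphi_i\cdot\varphi_j$ is uniformly positive definite if $r_\Omega$ is small. The projection is unchanged when $\rho$ is multiplied by a constant. By (21), the coefficients of the projection of any field $z$ are therefore bounded by
$$Cr^{-d}\int_{\Omega_{2r}}|z|,\tag{24}$$
with $C$ independent of $k$.

*Step 2: approximation.* We claim that, for $q\in\{p,4\}$,
$$
\begin{aligned}
r^{-2}\|w\|_{L^q(\Omega_{2r})}+r^{-1}\|\nabla w\|_{L^q(\Omega_{2r})}&\le C\|\nabla^2v\|_{L^q(\Omega_{2r})}+Cr^{1/4}\|v\|_{W^{2,q}(\Omega)},\\
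\|\nabla^2\ell\|_{L^q(\Omega_{2r})}&\le Cr^{1/4}\|v\|_{W^{2,q}(\Omega)} .
\end{aligned}\tag{25}
$$
First we find $\ell_0$ in the span of the $\varphi_i$ such that, with all norms on $\Omega_{2r}$,
$$r^{-2}\|v-\ell_0\|_{L^q}+r^{-1}\|\nabla(v-\ell_0)\|_{L^q}\le C\|v\|_{W^{2,q}},\qquad\|\nabla^2\ell_0\|_{L^q}\le C\|v\|_{W^{1,q}} .\tag{26}$$
In the interior, choose the affine field for which $v-\ell_0$ and its gradient have mean zero.

At the boundary, write $v=\sum_{j<d}v_jP\mathbf t_j+v_d\mathbf n$. Approximate each $v_j$, $j<d$, by an affine function in the same way. Both $v_d$ and $P\nabla v_d$ vanish on $\Gamma$. Let $\bar y$ be the mean of $\nabla\varpi\cdot\nabla v_d$. Poincaré's inequality, applied to $P\nabla v_d$ and to $\nabla\varpi\cdot\nabla v_d-\bar y$, gives
$$\|\nabla(v_d-\bar y\varpi)\|_{L^q}\le Cr\|v\|_{W^{2,q}} .$$
Apply it once more to $v_d-\bar y\varpi$, which vanishes on $\Gamma$. This gives the first part of (26), with normal component $\bar y\varpi$ for $\ell_0$. The second part holds because $\bar y$, and the values and slopes of the affine functions, are bounded by a constant times the mean of $|v|+|\nabla v|$.

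The field $\ell-\ell_0$ is the projection of $v-\ell_0$. By (24) and (26), its coefficients are at most $Cr^{2-d/q}\|v\|_{W^{2,q}(\Omega_{2r})}$. Also $\|v\|_{W^{1,q}(\Omega_{2r})}\le Cr^{1/4}\|v\|_{W^{2,q}(\Omega)}$, because $W^{1,q}(\Omega)\subset L^{2q}(\Omega)$. Together with (23) and (26), these bounds prove (25).

*Step 3: local energy.* Put $\mathcal E=\frac12\int\rho\zeta|w|^2$. By (3) and the continuity equation,
$$\frac d{dt}\int\rho\zeta v\cdot\varphi_i=\langle\mathcal F,\zeta\varphi_i\rangle+\int\rho v\cdot(\zeta\varphi_i)^{\displaystyle\cdot},\qquad\frac d{dt}\int\rho\zeta\varphi_i\cdot\varphi_j=\int\rho\,(\zeta\varphi_i\cdot\varphi_j)^{\displaystyle\cdot}.$$
In particular, the $y_i$ are absolutely continuous. Expand $|v-\ell|^2$ and use these identities and (9). The terms containing $y_i'$ vanish by orthogonality, leaving
$$\mathcal E'=\langle\mathcal F,\zeta w\rangle+\frac12\int\rho\dot\zeta|w|^2-\sum_iy_i\int\rho\zeta\,w\cdot\dot\varphi_i .\tag{27}$$
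Multiply by $\vartheta$ and integrate over $J_k$. We estimate each term except the hyperstress, using (20).

*Transport terms.* By (24), $|y_i|+|w|\le C\|v\|_\infty$. So the last two terms of (27) are bounded by $CM_k^Nr^{d-1}\|v\|_\infty^3$.

*Time derivative.* We have $\int\vartheta\mathcal E'\ge-\int\vartheta'\mathcal E$. Orthogonality and (17) give $\mathcal E\le C$. Hence
$$\mathcal E\le C\mathcal E^{1/4}\le CM_k^Nr^{d/4}\|v\|_\infty^{1/2}.$$
Since $\vartheta'$ is bounded in $L^{6/5}(J_k)$, we obtain $\int\vartheta'\mathcal E\le CM_k^Nr^{d/4}$.

*Gravity.* This term is at most $CM_k^Nr^{d/2}\|g(t)\|_\infty$, again because $\mathcal E\le C$.

*First-order stress.* By (25), $\|\nabla(\zeta w)\|_{W^{1,p}(\Omega)}\le C\|v\|_{W^{2,p}}$. The embedding into $L^{2b'}$ and Hölder's inequality on the support give
$$\|\nabla(\zeta w)\|_{b'}\le Cr^{d/(2b')}\|v\|_{W^{2,p}} .$$
Pair this with the $L^3L^b$ bound for $S+\nu_1e(v)$, noting that $p'\le3$.

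With $\sigma=\min\{\frac14,\frac d{2b'}\}$, these four estimates give
$$\int_{J_k}\vartheta\int_\Omega H_\varepsilon(\nabla^2v)\,\vdots\,\nabla^2(\zeta w)\le CM_k^Nr^\sigma .\tag{28}$$

*Step 4: filling the hole.* Derivatives of $\zeta$ vanish outside $\Omega_{2r}\setminus\Omega_r$. Apply (25) and Young's inequality separately to the two powers in $H_\varepsilon$. This gives
$$\int_\Omega H_\varepsilon\,\vdots\,\nabla^2(\zeta w)\ge\int_{\Omega_r}\Xi-\frac12\int_{\Omega_{2r}}\Xi-C_1\int_{\Omega_{2r}\setminus\Omega_r}\Xi-Cr^{1/4}\big(\|v\|_{W^{2,p}}^p+\varepsilon\|v\|_{W^{2,4}}^4\big).$$
By (28) and (20),
$$(1+C_1)\Phi_X(r)\le(\tfrac12+C_1)\Phi_X(2r)+CM_k^Nr^\sigma .$$
This is (22). ∎

### 5.3 The scale on which the density is regular

Choose $\delta\in(0,1)$ with $2d\delta<\sigma$ and $\lambda<2^{-2d\delta}$. For a small $R_0\le r_\Omega$ and a large $L\ge2\Lambda$, define
$$R_{k+1}=\frac{R_k}{L(1+D_k)^{1/\delta}} .$$
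Since $R_k\le R_0L^{-k}$, we can choose $R_0$ and a lower bound for $L$ so that the error in (22) is at most $(r/R_k)^\sigma$ for every $k$.

By (19) and $\log(1+D_j)\le D_j$, a $k$-close $p$ satisfies
$$\log(1/R_{k+1})\le C_{L,R_0}(k+1).\tag{29}$$
After $L$ and $R_0$ are fixed, we decrease $c_*$ so that, for $k$-close $p$,
$$d/p-1\le\delta,\qquad R_k^{1-d/p}\le2.\tag{30}$$
The constants $C_2,C_3$ that determine $L$ below use only (30), and do not depend on $L$ or $R_0$. So these choices are not circular.

Consider the statement
$$|\log\rho(t_k,x)-\log\rho(t_k,y)|\le(|x-y|/R_k)^\delta\quad\text{whenever }|x-y|\le R_k.\tag{$\mathrm H_k$}$$
Since $\log\rho_0$ is Lipschitz, $(\mathrm H_0)$ holds if $R_0$ is small.

**Lemma 12.** *For a suitable $L$, the following holds. If $p$ is $k$-close and $(\mathrm H_k)$ holds, then $(\mathrm H_{k+1})$ holds. If also $t_{k+1}<T$, then*
$$1\le C\int_{J_k}\big(\|e(v)\|_2+(k+1)^{1/d'}\|\nabla^2v\|_p\big)\,dt .\tag{31}$$

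*Proof. Step 1: decay of $\Phi_X$.* Put $R=R_k/(2\Lambda)$. Two points of $\Omega_R(t)$, $t\in J_k$, come from points at distance at most $R_k$ at time $t_k$. So the oscillation of $\log\rho(t)$ on $\Omega_R(t)$ is at most $1+2\sqrt d<5$. We claim that, for every trajectory and every $r>0$,
$$\Phi_X(r)\le C(1+D_k)(r/R_k)^{2d\delta}.\tag{32}$$
For $r\ge R$ this follows from $\Phi_X\le T^{1/4}D_k$.

If Lemma 11 applies at all radii with $2r\le r_1$, where $r_1\le R$, iteration of (22) gives
$$\Phi_X(r)\le C(r/r_1)^{2d\delta}\big(\Phi_X(r_1)+(r_1/R_k)^\sigma\big)\qquad(r\le r_1).\tag{33}$$
For boundary trajectories, take $r_1=R$ to obtain (32).

For an interior trajectory, put $d_0=\operatorname{dist}(X(t_k),\Gamma)$. Let $Y$ be the trajectory through a nearest boundary point at time $t_k$. On $J_k$,
$$|X-Y|\le\Lambda d_0,\qquad\operatorname{dist}(X,\Gamma)\ge d_0/\Lambda .$$
If $r\ge d_0/\Lambda$, then $\Phi_X(r)\le\Phi_Y((1+\Lambda^2)r)$, which gives (32). Thus (32) holds for $r\ge r_1:=\min\{R,d_0/\Lambda\}$. For smaller $r$, use the interior case of (33).

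*Step 2: pointwise control.* For a.e. $t$, $\nabla v(t)$ is continuous, because $\varepsilon>0$. Let $r\le R_k$ and $r_j=2^{-j}r$. Poincaré's inequality and telescoping give
$$|\nabla v(t,X(t))-(\nabla v)_{\Omega_r(t)}|\le C\sum_{j\ge0}r_j^{1-d/p}\|\nabla^2v\|_{L^p(\Omega_{r_j}(t))},$$
where the subscript on the left denotes the mean.

The integral $\int_{J_k}\vartheta^{-1/(p-1)}$ is uniformly bounded. So Hölder's inequality and (32) give
$$\int_{J_k}\|\nabla^2v\|_{L^p(\Omega_{r_j}(t))}\,dt\le C\Phi_X(r_j)^{1/p}\le C(1+D_k)(r_j/R_k)^{2\delta}.$$
By (30), $r_j^{1-d/p}\le2(r_j/R_k)^{-\delta}$. Summing over $j$ yields
$$\int_{J_k}|\nabla v(t,X(t))-(\nabla v)_{\Omega_r(t)}|\,dt\le C_2(1+D_k)(r/R_k)^\delta .\tag{34}$$

*Step 3: proof of $(\mathrm H_{k+1})$.* Let $X,Y$ be trajectories with $|X(t_{k+1})-Y(t_{k+1})|=r\le R_{k+1}$. On $J_k$ we have $B_{\Lambda r}(Y)\subset B_{2\Lambda r}(X)$, and $2\Lambda r\le R_k$. Apply (34) to both balls. The difference of the two means is bounded by a constant times the first term of the sum in Step 2. Hence
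$$\int_{J_k}|\nabla v(t,X)-\nabla v(t,Y)|\,dt\le C(1+D_k)(r/R_k)^\delta .$$
Integrating $(\log\rho)^{\displaystyle\cdot}=-\operatorname{div}v$ and using $(\mathrm H_k)$, we get
$$|\log\rho(t_{k+1},X)-\log\rho(t_{k+1},Y)|\le C_3(1+D_k)(r/R_k)^\delta=C_3L^{-\delta}(r/R_{k+1})^\delta .$$
Fix $L$ with $L^\delta\ge\max\{C_3,2C_2\}$. This proves $(\mathrm H_{k+1})$.

*Step 4: proof of (31).* For $r=R_{k+1}$, the right side of (34) is at most $\frac12$. Suppose $t_{k+1}<T$, and put $m=m_0(k+1)$. The definition of $t_{k+1}$ gives
$$\frac12\le\sup_X\int_{J_k}|(e(v))_{\Omega_{R_{k+1}}(t)}|\,dt\le CR_{k+1}^{-d/m}\int_{J_k}\|e(v)\|_m\,dt .$$
By (29), $R_{k+1}^{-d/m}\le C$. Now (18) gives (31). ∎

### 5.4 Proof of Proposition 9

Let $n\ge1$. Suppose that $p$ is $2n$-close and $t_{2n}<T$, and put $\tau=t_{2n}-t_n$. By induction, Lemma 12 applies for all $k<2n$. Sum (31) over $n\le k<2n$, and use Hölder's inequality and (19):
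$$n\le C\big(\tau^{1/2}n^{1/2}+n^{1/d'}\tau^{1/p'}n^{1/p}\big)\le Cn\big(\tau^{1/2}+\tau^{1/p'}\big).$$
Here $n^{1/p-1/d}\le C$ because $p$ is $2n$-close. Since $1/p'\ge3/7$, it follows that $\tau\ge\tau_0$, where $\tau_0>0$ is independent of $n$, $p$ and $\varepsilon$.

Thus each doubling of the number of steps takes time at least $\tau_0$. Choose an integer $j$ with $j\tau_0>T$, and set
$$n_*=2^j,\qquad p_*=d-\frac{c_*}{n_*+1}.$$
If $p_*<p\le d$ and $t_{n_*}<T$, then $t_{n_*}\ge j\tau_0>T$, a contradiction. So $t_{n_*}=T$. ∎

## 6. Proof of the theorem

Extend $g,h$ by zero and carry out the construction on a longer time interval. Lemma 6 then gives continuity on the original closed interval.

**Existence, (i) and (ii).** For $p>d$, use Proposition 8 with $\varepsilon=0$.

For $p_*<p\le d$, take solutions with $\varepsilon_n\downarrow0$. Proposition 9 and Lemmas 1 and 10 show that their motions are admissible with uniform bounds. They also bound $\int_Q\xi_n$, bound $\rho_n,F_n$ in $L^\infty W^{1,p}$, and bound $S_n$ and $\omega(F_n,\theta_n)$ in $L^3L^b$. Lemma 7 therefore applies with $q=p$.

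Moreover, $\nabla v_n$ is bounded in $L^pL^{2b'}$, and
$$\frac13+\frac1p<1,\qquad\frac1b+\frac1{2b'}<1 .$$
So $\omega(F_n,\theta_n)|\nabla v_n|$ is bounded in $L^r(Q)$ for some $r>1$, and Lemma 5(b) applies. The limit is a weak solution of (1) with renormalized temperature.

In both cases, (i) follows from the bounds on $\rho,F$ and Lemmas 2, 4 and 6. Part (ii) follows from (2), (9) and (13).

**Proof of (iii).** Integration by parts in $s$ gives
$$S_\beta:=\beta S_1-\mathcal DU^\beta=\int_0^\theta(s\beta(s))'\,S_\theta(F,s)\,ds .\tag{35}$$
So the source in (12) is $\beta\xi+S_\beta:\nabla v$.

For $\lambda\in(0,1)$, identity (12) remains valid for $\beta_\lambda(s)=1/(s+\lambda)$. To see this, use $\bar\chi_L\beta_\lambda$ and let $L\to\infty$. By (14) and a dyadic sum, $|\nabla\theta|^2/(\theta+\lambda)^2$ is integrable, and the quadratic term containing $\chi_L'$ is $O(1/L)$. The other terms converge by dominated convergence.

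Since $\eta(F,0)=0$, as $\lambda\downarrow0$ we have
$$U_{\beta_\lambda}=\int_0^\theta\frac{c(F,s)}{s+\lambda}\,ds\ \uparrow\ \eta(F,\theta)\le\eta(F,1)+u .$$
Next, $(s\beta_\lambda)'=\lambda/(s+\lambda)^2$ and $s|S_\theta|\le\omega$. Hence (35) gives
$$|S_{\beta_\lambda}|\le\sup_{K_M\times[0,\sqrt\lambda]}|S_\theta|+\sqrt\lambda\sup_{K_M\times[0,1]}|S_\theta|+\lambda\,\omega .$$
Because $S_\theta(F,0)=-\mathcal D\eta(F,0)=0$, we obtain $S_{\beta_\lambda}:\nabla v\to0$ in $L^1(Q)$. Thus (13) becomes
$$\Big[\int_\Omega U_{\beta_\lambda}\Big]_0^t=\int_0^t\!\!\int_\Omega\Big(\frac\xi{\theta+\lambda}+\kappa|\nabla\log(\theta+\lambda)|^2\Big)+\int_0^t\!\!\int_\Gamma\frac h{\theta+\lambda}+o(1).\tag{36}$$
The three nonnegative integrals on the right are therefore bounded uniformly in $\lambda$. Also
$$\int_\Omega\eta(t)\ge\int_\Omega\eta(F_0,\theta_0)>0 .$$

For $0<a<L$, the bound $\eta\le\eta(F,L)+u/L$ gives
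$$\int_\Omega\eta(t)\le|\Omega|\max_{K_M}\eta(\cdot,a)+C_L|\{\theta(t)>a\}|+C/L .$$
Choose $L$ large and $a$ small. Then $|\{\theta(t)>a\}|$ has a positive lower bound independent of $t$.

We now use Poincaré's inequality, as in the treatment of $\log\theta$ in [16]. The function $(\log\frac a{\theta+\lambda})^+$ vanishes on $\{\theta(t)>a\}$, so
$$\Big\|\Big(\log\frac a{\theta+\lambda}\Big)^+\Big\|_2\le C\|\nabla\log(\theta+\lambda)\|_2 .$$
The positive part of $\log(\theta+\lambda)$ is controlled by $\theta\in L^\infty L^1$. So $\log(\theta+\lambda)$ is bounded in $L^2H^1$. By monotone convergence, $\theta>0$ a.e., $\log\theta\in L^2H^1$, and the three integrands on the right of (36) converge in $L^1$. Letting $\lambda\downarrow0$ in (12) gives (7).

**Proof of (iv).** Choose $\theta_*\in(0,1]$ with $\theta_0\ge\theta_*$. For $n\ge2$ and $\lambda\in(0,1)$, put
$$\beta(s)=\bar\chi_{\theta_*/2}(s)(s+\lambda)^{-n},\qquad B(F,\theta)=\int_\theta^\infty\beta c\,ds=U_\beta(F,1)-U_\beta(F,\theta).$$
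Then $B(F_0,\theta_0)=0$ and $\mathcal DU_\beta(F,1)=S_\beta(F,1)$. Apply (2) with $U_\beta(\cdot,1)$ in place of $W$, and subtract (13). Since $\beta\ge0$ and $\beta'\le0$,
$$\frac d{dt}\int_\Omega B\le\int_\Omega|S_\beta(F,1)-S_\beta(F,\theta)|\,|e(v)|-\nu_1\beta(\theta)|e(v)|^2 .$$

The following constants are independent of $n$ and $\lambda$. We have $|(s\beta)'|\le2n\beta+C^n$. So (35) and the hypotheses of (iv) give
$$|S_\beta(F,1)-S_\beta(F,\theta)|\le CnB+C^n,\qquad B\le C\beta(\theta)/n .$$
By Young's inequality,
$$\frac d{dt}\int_\Omega B\le Cn\int_\Omega B+C^n\|e(v)\|_1 .$$
Gronwall's lemma yields $\int_\Omega B(t)\le C_4^n$ on $I$.

Let $\lambda\downarrow0$. For $0<a\le\theta_*/4$ we obtain
$$|\{\theta(t)<a\}|\ \min_{F\in K_M}\int_a^{2a}c(F,s)\,ds\le(2aC_4)^n .$$
Choose $a<1/(2C_4)$ and let $n\to\infty$. Then $\theta\ge a$ a.e. in $Q$. ∎
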